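\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[skip=5pt, indent=10pt]{parskip}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{natbib}
\usepackage[scr]{rsfso}
\usepackage{times}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rdiv}{\mathrm{div}}
\newcommand{\gelu}{\mathrm{GELU}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\Clip}{\mathsf{Clip}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
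\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathscr L}
\newcommand{\nrm}[1]{\|#1\|_{L^2(\sfp^*)}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}
\newcommand{\myendproof}{\hfill$\square$}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{As}[Th]{Assumption}

\title{Implicit score matching without localization:\\
an elementary proof of the score and log-density Hessian rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yakovlev, Markovich, and Puchkin proved that implicit score matching over GELU networks recovers the score of a noisy low-dimensional distribution, and its Jacobian matrix, at a rate governed by the intrinsic dimension. We give a short, self-contained proof of their theorem. Integration by parts replaces Hermite expansions, and Chernoff's bound on a finite net replaces localization for unbounded empirical processes. The approximation theorem quoted in the original proof is not needed either. We write down a network with four hidden layers and obtain bounds on all its derivatives from Cauchy's estimate.
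\end{abstract}

\section{Introduction}

Let $Y_1, \dots, Y_n$ be independent observations in $\R^D$ with an unknown density $\sfp^*$. Score estimation is the problem of recovering the vector field $s^* = \nabla \ln \sfp^*$, which drives Langevin samplers and generative diffusion models. The two standard training criteria are implicit \citep{hyvarinen05} and denoising \citep{vincent11} score matching.

A convenient model for data of low intrinsic dimension is the image of a $d$-dimensional cube under a $\beta$-H\"older map, blurred by Gaussian noise. In this model \citet{yp_dsm} obtained the rate $n^{-2\beta/(2\beta+d)}$ for denoising score matching. The implicit criterion is harder to study. It contains a divergence, so its fluctuations involve derivatives of the error, while its mean only measures the error itself. \citet{ghosh25} overcame this obstacle when the candidates are scores of Gaussian mixtures. For neural networks it was overcome by \citet[Theorem 3.5]{ymp}, who established the rate $n^{-2\beta/(2\beta+d)+o(1)}$ for both $s^*$ and $\nabla s^*$.

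Their proof, the only one we know of, has three substantial parts. Weighted Gagliardo--Nirenberg inequalities are derived from multivariate Hermite expansions. A localization theorem for unbounded processes is built from chaining, contraction, peeling, and Adamczak's inequality. Finally, a network with controlled derivatives is taken from \citet{yp_approx}, whose construction rests in turn on a calculus of GELU networks in high-order Sobolev norms \citep{yp_gelu}. It is natural to ask the following.

\begin{quote}
\emph{Can the same theorem be proved from first principles, with none of these three tools?}
\end{quote}

\head{Our contribution.}
We show that it can, for the same estimator and under the same assumptions.
\begin{enumerate}
\item One interpolation inequality suffices. It follows in a few lines from integration by parts and the bound $\partial_j^2 \ln \sfp^* \geq -\sigma^{-2}$, where $\sigma$ is the noise level.
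\item After this inequality is linearized, one exponential moment bound and a union bound give an oracle inequality.
\item We approximate the score by an explicit network that is bounded on a complex neighbourhood of $\R^D$. Cauchy's estimate then controls derivatives of all orders, so no Sobolev norms are propagated through the layers.
\end{enumerate}
Beyond elementary calculus and probability, we use only Cauchy's theorem and estimate, Poisson summation, and Gauss--Legendre quadrature. The companion theorem of \citet{ymp} on denoising score matching is not considered here.

\head{Paper structure.}
Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:results} states the theorem and its two ingredients and relates them to earlier work. The theorem is proved in Section \ref{sec:proof}, and the lemmas are proved in the Appendix.

\head{Notation.}
We write $\vee$ and $\wedge$ for maximum and minimum. As in \citet{yp_approx}, $\log x$ means $\ln(x \vee e)$. Constants hidden in $\lesssim$, $\asymp$, and $\cO(\cdot)$ may depend on the model parameters $d, \beta, H$ and on the constants hidden in the hypotheses, but on nothing else. The empirical mean is $\sfP_n \varphi = n^{-1} \sum_{i} \varphi(Y_i)$.

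\section{Preliminaries and notations}
\label{sec:prelim}

\head{Norms.}
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the spectral norm of a matrix, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_\infty$ is the largest modulus of an entry. For $Y \sim \sfp^*$ and a smooth map $h$ with Jacobian matrix $\nabla h$, set
\[
\nrm{h}^2 = \E \|h(Y)\|^2, \qquad
\nrm{\nabla h}^2 = \E \|\nabla h(Y)\|_F^2, \qquad
|h|_{W^{\alpha,2}(\sfp^*)}^2 = \sum_{\bk \in \Z_+^D,\, |\bk| = \alpha} \nrm{\partial^\bk h}^2 .
\]

\head{Smoothness classes.}
Let $\lfloor \beta \rfloor$ be the largest integer strictly below $\beta$. The $\beta$-H\"older norm of a function on a cube of side at most one is the maximum of the sup-norms of its derivatives of orders $0, \dots, \lfloor \beta \rfloor$ and of the $(\beta - \lfloor \beta \rfloor)$-H\"older constants, with respect to $\|\cdot\|_\infty$, of its derivatives of order $\lfloor \beta \rfloor$. A smooth map on $\R^D$ is called \emph{tempered} if it and each of its derivatives grow at most polynomially.

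\head{Neural networks.}
Let $\gelu(x) = x \Phi(x)$, where $\Phi$ is the standard normal distribution function. On the real line,
\begin{equation}
\label{eq:gelu}
\gelu(x) - \gelu(-x) = x, \qquad |\gelu(x)| \leq |x|, \qquad |\gelu'(x)| \vee |\gelu''(x)| \leq 2 .
\end{equation}
For $W = (W_0, \dots, W_L)$ with $W_0 = W_L = D$, the class $\NN(L,W,S,B)$ consists of the maps $f(y) = x_L$, where
\begin{equation}
\label{eq:nn}
x_0 = y, \qquad x_j = \gelu(A_j x_{j-1} - b_j) \in \R^{W_j} \quad (1 \leq j < L), \qquad x_L = A_L x_{L-1} - b_L .
\end{equation}
The activation acts coordinatewise. The entries of all $A_j$ and $b_j$ lie in $[-B,B]$, and at most $S$ of them are non-zero. Every such map is tempered.

\head{Implicit score matching.}
Given a class $\cS$ of vector fields, the estimate is any
\[
\hat s \in \operatorname*{argmin}_{s \in \cS} \sfP_n \ell(s, \cdot), \qquad \text{where} \quad \ell(s,y) = \tfrac12 \|s(y)\|^2 + \rdiv[s](y) .
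\]

\section{Results}
\label{sec:results}

We work in the setting of \citet[Assumptions 3.1 and 3.4]{ymp}.

\begin{As}
\label{as:model}
The observations are independent copies of $Y = g^*(U) + \sigma \xi$, where $U$ is uniform on $[0,1]^d$ and $\xi \sim \mathcal N(0, I_D)$ is independent of $U$. Each coordinate of $g^* : [0,1]^d \to \R^D$ has $\beta$-H\"older norm at most $H$, and $\|g^*(u)\| \leq 1$ for all $u$. Moreover, $0 < \sigma_{\min} \leq \sigma < 1$ with $\sigma_{\min}$ known.
\end{As}

Put $g_0^* \equiv 1$ and
\[
q_y(u) = \frac{\|y - g^*(u)\|^2}{2\sigma^2}, \qquad
Z_l^*(y) = \int_{[0,1]^d} g_l^*(u) \, e^{-q_y(u)} \, \dd u, \qquad 0 \leq l \leq D .
\]
The density $\sfp^*$ is proportional to $Z_0^*$, and hence
\[
s^*(y) = \frac{f^*(y) - y}{\sigma^2}, \qquad f_l^*(y) = \frac{Z_l^*(y)}{Z_0^*(y)} = \E[g_l^*(U) \mid Y = y] .
\]
The derivatives of $f^*$ are polynomials in conditional moments of the bounded vector $g^*(U)$, so $s^*$ is tempered. In particular,
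\begin{equation}
\label{eq:semiconvex}
\partial_j s_j^*(y) = -\sigma^{-2} + \sigma^{-4} \, \mathrm{Var}[g_j^*(U) \mid Y = y] \geq -\sigma^{-2} .
\end{equation}
Since $\sfp^*$ has Gaussian tails, every tempered function $\varphi$ satisfies
\begin{equation}
\label{eq:ibp}
\E \, \partial_j \varphi(Y) = -\E \, s_j^*(Y) \varphi(Y) .
\end{equation}

\subsection{A weighted Gagliardo--Nirenberg inequality}

The next lemma takes the place of \citet[Lemma 3.2]{ymp}.

\begin{Lem}
\label{lem:gn}
Under Assumption \ref{as:model}, for every tempered $h : \R^D \to \R^D$ and every integer $\alpha \geq 2$,
\[
\nrm{\nabla h}^2 \leq \frac{(\alpha - 1) D}{\sigma^2} \nrm{h}^2 + \left( D \nrm{h}^2 \right)^{1 - 1/\alpha} |h|_{W^{\alpha,2}(\sfp^*)}^{2/\alpha} .
\]
\end{Lem}

The proof, given in Appendix \ref{app:gn}, uses only \eqref{eq:semiconvex} and \eqref{eq:ibp}. It combines two known devices. One is the second-order integration by parts formula, whose Gaussian case is studied by \citet{bellec21}. The other is the comparison of ratios of consecutive derivative norms, which \citet{jiang09} used for differences of Gaussian mixture densities. Related derivative bounds for Gaussian mixtures appear in \citet{ghosh25} and \citet{chen26}.

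\subsection{Score estimation using implicit score matching}

From now on we abbreviate
\[
\kappa = \sigma_{\min}^{-2}, \qquad P = \binom{d + \lfloor \beta \rfloor}{d}, \qquad \eps = \left( n \sigma_{\min}^{52 + 4P} \right)^{-1/(2\beta + d)} .
\]

\begin{Def}[{\citealp[Definition 3.3]{ymp}}]
The class $\cS = \cS(L,W,S,B)$ consists of the fields $s(y) = a (f(y) - y)$, where $a \in (1, \kappa]$ and $f \in \NN(L,W,S,B)$ satisfies, for all $1 \leq j, l \leq D$,
\begin{equation}
\label{eq:constraints}
\sup_{\R^D} |f_l| \leq C_0, \qquad \sup_{\R^D} |\partial_j f_l| \leq C_1 \kappa, \qquad |f_l|_{W^{\alpha,2}(\sfp^*)} \leq C_\alpha \kappa^\alpha .
\end{equation}
\end{Def}

\begin{Th}[implicit score matching generalization bound]
\label{th:main}
There is a constant $C_* = C_*(d, \beta, H) \geq 1$ with the following property. Suppose that Assumption \ref{as:model} holds and
\begin{equation}
\label{eq:sample}
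n \sigma_{\min}^{52 + 4P} \geq C_* \left\{ D \sigma^{-2} (\log n + \log \kappa) \log(n D \sigma^{-2} \log \kappa) \right\}^{\frac{2\beta + d}{\beta \wedge 1}} .
\end{equation}
Let $\alpha \geq 2$ be an integer with $\alpha \asymp \sqrt{\log n} + \sqrt{\log \kappa}$. Take any parameters that obey the upper bounds
\begin{equation}
\label{eq:upper}
\begin{gathered}
L \lesssim \log(nD\kappa), \qquad \log B \lesssim D^8 (\log n)^{65} (\log D)^{26} (\log \kappa)^{69}, \\
\|W\|_\infty \vee S \lesssim D^{16 + P} \eps^{-d} \kappa^{24 + 2P} (\log(nD\kappa))^{142 + 17P}, \\
C_0 \lesssim 1, \qquad C_1 \leq (D \log n \log \kappa)^{\cO(1)}, \qquad C_\alpha \leq (D \log n \log \kappa)^{\cO(\log(n\kappa))}
\end{gathered}
\end{equation}
and the lower bounds
\begin{equation}
\label{eq:lower}
\begin{gathered}
L \geq 5, \qquad \ln B \geq C_* D \log^2 n, \qquad
\min_{0 < j < L} W_j \wedge (S - 4DL) \geq C_* D^3 \eps^{-d} \kappa^{1 + P} \log^6 n, \\
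C_0 \geq C_*, \qquad C_1 \geq C_* D \log^2 n, \qquad C_\alpha \geq (C_* \alpha D^2 \log^2 n)^\alpha .
\end{gathered}
\end{equation}
Then, for every $\delta \in (0,1)$, with probability at least $1 - \delta$, each empirical risk minimizer $\hat s$ over $\cS$ satisfies both
\begin{align}
\label{eq:score}
\nrm{\hat s - s^*}^2 &\lesssim \sigma^{-8} \left( n \sigma_{\min}^{52 + 4P} \right)^{-\frac{2\beta}{2\beta + d}} \log(e/\delta) \, \sL, \\
\label{eq:jacobian}
\nrm{\nabla(\hat s - s^*)}^2 &\lesssim \sigma^{-8} \sigma_{\min}^{-4} \left( n \sigma_{\min}^{52 + 4P} \right)^{-\frac{2\beta}{2\beta + d}} \log(e/\delta) \, \sL,
\end{align}
where $\sL = (D \log n \log \kappa)^{\cO(\sqrt{\log n} + \sqrt{\log \kappa})}$.
\end{Th}

Theorem \ref{th:main} contains Theorem 3.5 of \citet{ymp}, which has $\sigma^{-10}$ in place of $\sigma^{-8}$ in \eqref{eq:jacobian}. That theorem lists the orders \eqref{eq:upper} and leaves the choice of $\alpha$ and of a sufficiently rich architecture to its proof. Our $\alpha$ is the same, and \eqref{eq:lower} spells out what is sufficiently rich. In particular, parameters of the orders displayed in \eqref{eq:upper}, with large enough constants, satisfy \eqref{eq:lower}.

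The plan of controlling both the variance of the loss and the Jacobian error by interpolation is due to \citet{ymp}. Our concentration step returns to the classical method of a Bernstein-type bound on a finite net \citep{barron91}.

\subsection{Score approximation}

The second ingredient takes the place of \citet[Theorem 3.2]{yp_approx}.

\begin{Lem}
\label{lem:approx}
Suppose that Assumption \ref{as:model}, \eqref{eq:sample}, and \eqref{eq:lower} hold with a large enough $C_*(d,\beta,H)$ and an arbitrary integer $\alpha \geq 2$. Then $f^*$ satisfies \eqref{eq:constraints}, and there is $\bar s \in \cS$ such that
\[
\nrm{\bar s - s^*}^2 \lesssim D (D \log^2 n)^{2(\beta \vee 1)} \sigma^{-8} \eps^{2\beta} .
\]
\end{Lem}

The proof is in Appendix \ref{app:approx}. It starts by replacing $\sfp^*$ with a finite Gaussian mixture, an idea familiar from \citet{ghosal01}; \citet{mu26} use another discretization to approximate scores by ReLU networks. Clipping and squaring with GELU units appear in \citet{yp_gelu}, and \citet{yp_approx} use clipping to control a network at infinity. Our exponential and logarithm come from the trapezoidal rule for analytic functions \citep{trefethen14}, in the spirit of the exponential sums of \citet{beylkin10}.

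\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

Steps 1--4 give an oracle inequality, and Step 5 substitutes the parameters. For $s \in \cS$, write
\[
r(s) = \nrm{s - s^*}^2, \qquad
X_s = \ell(s, \cdot) - \ell(s^*, \cdot) = \tfrac12 (s + s^*)^\top (s - s^*) + \rdiv[s - s^*] .
\]
Functions under an expectation are evaluated at $Y$. By \eqref{eq:ibp}, $\E X_s = r(s)/2$. Let $\rho(y) = 1 + \|y\|$. Since $\rho^2(Y) \leq 8 + 2\|\xi\|^2$, we have
\begin{equation}
\label{eq:rho}
\E e^{\rho^2/8} \leq e \, 2^{D/2} \leq e^{2D}, \qquad \text{and hence} \qquad \E \rho^2 \leq 16 D .
\end{equation}

\head{Step 1: the score error controls the Jacobian error.}
By Lemma \ref{lem:approx}, $f^*$ obeys \eqref{eq:constraints}. Derivatives of order $\alpha \geq 2$ annihilate linear maps, so $|s - s^*|_{W^{\alpha,2}(\sfp^*)}^2 \leq 4 D C_\alpha^2 \kappa^{2\alpha + 2}$ for all $s \in \cS$. Apply Lemma \ref{lem:gn} and the inequality
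$r^{1 - 1/\alpha} \leq (r + 1/n)^{1 - 1/\alpha} \leq n^{1/\alpha} (r + 1/n)$. This gives
\begin{equation}
\label{eq:linear}
\nrm{\nabla(s - s^*)}^2 \leq \Gamma \kappa^2 \left( r(s) + \frac1n \right) \quad \text{for all } s \in \cS, \qquad
\Gamma = D \left( \alpha + (4 n \kappa^2 C_\alpha^2)^{1/\alpha} \right) .
\end{equation}

\head{Step 2: an exponential moment.}
Put $K = D (C_0 \vee C_1)$. By \eqref{eq:constraints}, each $s \in \cS \cup \{s^*\}$ satisfies $\|s\| \leq \kappa K \rho$ and $|\rdiv[s]| \leq 2 \kappa^2 K$ pointwise. Therefore
\begin{equation}
\label{eq:pointwise}
|X_s| \leq 5 \kappa^2 K^2 \rho^2, \qquad
X_s^2 \leq 2 \kappa^2 K^2 \rho^2 \|s - s^*\|^2 + 2 D \|\nabla(s - s^*)\|_F^2 .
\end{equation}
Set $T = 32 D + 16 \log n$ and $\lambda^{-1} = 8 \kappa^2 (K^2 T + D \Gamma)$, so that $|\lambda X_s| \leq \rho^2 / T$. On $\{\rho^2 \leq T\}$ we use $e^x \leq 1 + x + x^2$, valid for $|x| \leq 1$. On the complement we use $e^x \leq 1 + x + e^{|x|}$ and $\rho^2/T \leq \rho^2/8 - T/16$. Thus
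\[
\E e^{\pm \lambda X_s} \leq 1 \pm \frac{\lambda r(s)}{2} + \lambda^2 \, \E \big[ X_s^2 \mathbf 1\{\rho^2 \leq T\} \big] + e^{-T/16} \, \E e^{\rho^2/8} .
\]
By \eqref{eq:linear} and \eqref{eq:pointwise}, the third term is at most $\lambda (r(s) + 1/n)/4$. By \eqref{eq:rho}, the last one is at most $1/n$. As $\lambda \leq 1$, we get $\E e^{\pm \lambda X_s} \leq \exp\{ \pm \lambda r(s)/2 + \lambda r(s)/4 + 2/n \}$. Independence and Markov's inequality now yield, for either sign and all $t > 0$,
\begin{equation}
\label{eq:chernoff}
\mathbb P \left\{ \pm \left( \sfP_n X_s - \frac{r(s)}{2} \right) > \frac{r(s)}{4} + t \right\} \leq e^{2 - n \lambda t} .
\end{equation}

\head{Step 3: a finite net.}
We measure the distance between losses with the weight $\rho^2$. One deterministic net then works on the whole of $\R^D$.

\begin{Lem}
\label{lem:net}
There is a finite set $\cS_0 \subseteq \cS$ with $\log |\cS_0| \lesssim S L \log(n \kappa B \|W\|_\infty)$ such that every $s \in \cS$ has a neighbour $s' \in \cS_0$ with $|X_s - X_{s'}| \leq \kappa^2 \rho^2 / n$ on $\R^D$.
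\end{Lem}

The proof is the usual discretization of weights; see Appendix \ref{app:net}.

\head{Step 4: the oracle inequality.}
Fix $\bar s \in \cS$. Let $x = \ln((|\cS_0| + 2)/\delta)$ and $t = (2 + x)/(n\lambda)$. Consider the $|\cS_0| + 2$ inequalities
\[
\sfP_n X_s \geq \frac{r(s)}{4} - t \quad (s \in \cS_0), \qquad
\sfP_n X_{\bar s} \leq \frac{3 r(\bar s)}{4} + t, \qquad
\sfP_n \rho^2 \leq 16 D + \frac{8x}{n} .
\]
Each fails with probability at most $e^{-x}$: the last by \eqref{eq:rho} and Markov's inequality, the others by \eqref{eq:chernoff}. So all of them hold with probability at least $1 - \delta$. On this event, let $s \in \cS_0$ be the neighbour of $\hat s$. Since $\sfP_n X_{\hat s} \leq \sfP_n X_{\bar s}$,
\[
\frac{r(s)}{4} - t \leq \sfP_n X_s \leq \sfP_n X_{\bar s} + \frac{\kappa^2 \, \sfP_n \rho^2}{n} \leq \frac{3 r(\bar s)}{4} + t + \frac{\kappa^2 (16 D + 8x)}{n} .
\]
Also $r(\hat s) = 2 \int X_{\hat s} \, \sfp^* \leq r(s) + 32 D \kappa^2 / n$. All remainders are $\cO(t)$, whence
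\begin{equation}
\label{eq:oracle}
r(\hat s) - 3 r(\bar s) \lesssim \kappa^2 \left( K^2 T + D \Gamma \right) \frac{S L \log(n \kappa B \|W\|_\infty) + \log(e/\delta)}{n} .
\end{equation}

\head{Step 5: the final bounds.}
Condition \eqref{eq:sample} implies $D \vee \kappa \leq n$. By \eqref{eq:upper} and the identity $n = \eps^{-2\beta - d} \kappa^{26 + 2P}$,
\[
K^2 T \vee L \log(n \kappa B \|W\|_\infty) \lesssim (D \log n)^{\cO(1)}, \qquad
\frac{\kappa^2 S}{n} \lesssim (D \log n)^{\cO(1)} \eps^{2\beta} .
\]
With $\bar s$ from Lemma \ref{lem:approx}, inequality \eqref{eq:oracle} becomes
\begin{equation}
\label{eq:final}
r(\hat s) + \frac1n \lesssim \Gamma \, (D \log n)^{\cO(1)} \sigma^{-8} \eps^{2\beta} \log(e/\delta) .
\end{equation}
Finally, $\alpha \asymp \sqrt{\log n}$ and $4 n \kappa^2 C_\alpha^2 \leq (D \log n)^{\cO(\log n)}$, so $\Gamma \leq (D \log n)^{\cO(\sqrt{\log n})}$. This proves \eqref{eq:score}. Substituting \eqref{eq:final} into \eqref{eq:linear} proves \eqref{eq:jacobian} on the same event. \myendproof

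\begin{Rem}
The order of $\alpha$ was used only to bound $\Gamma$. If one takes instead $\alpha = \lceil \log n \rceil$ and $C_\alpha = (C_* \alpha D^2 \log^2 n)^\alpha$, then $\Gamma \lesssim D^5 \log^6 n$. For this class, \eqref{eq:score} and \eqref{eq:jacobian} hold with $\sL = (D \log n)^{\cO(1)}$.
\end{Rem}

\appendix

\section{Proof of Lemma \ref{lem:gn}}
\label{app:gn}

Let $v$ be a tempered function. Expanding the square and applying \eqref{eq:ibp} to $\varphi = s_j^* v^2$, and then \eqref{eq:semiconvex}, we find
\begin{equation}
\label{eq:stein}
\E (\partial_j v + s_j^* v)^2 = \E (\partial_j v)^2 - \E \, v^2 \partial_j s_j^* \leq \E (\partial_j v)^2 + \sigma^{-2} \, \E v^2 .
\end{equation}
Put $J_k = \sum_{j,l=1}^D \E (\partial_j^k h_l)^2$. Then $J_0 = D \nrm{h}^2$, $J_1 = \nrm{\nabla h}^2$, and $J_\alpha \leq |h|_{W^{\alpha,2}(\sfp^*)}^2$. For $k \geq 1$, apply \eqref{eq:ibp} to $\varphi = \partial_j^{k-1} h_l \cdot \partial_j^k h_l$, then the Cauchy--Schwarz inequality and \eqref{eq:stein}:
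\[
J_k = -\sum_{j,l=1}^D \E \left[ \partial_j^{k-1} h_l \cdot \big( \partial_j^{k+1} h_l + s_j^* \, \partial_j^k h_l \big) \right]
\leq \sqrt{J_{k-1} \left( J_{k+1} + \sigma^{-2} J_k \right)} .
\]
Whenever $J_{k-1}$ and $J_k$ are positive, this reads
\[
\frac{J_{k+1}}{J_k} \geq \frac{J_k}{J_{k-1}} - \sigma^{-2} .
\]
We may assume that $J_0 > 0$ and $x = J_1 / J_0 - (\alpha - 1) \sigma^{-2} > 0$, since otherwise the claim is trivial. By induction, $J_k / J_{k-1} \geq x + (\alpha - k) \sigma^{-2} \geq x$ for $1 \leq k \leq \alpha$. Multiplying these inequalities gives $J_\alpha \geq x^\alpha J_0$, that is,
$J_1 \leq (\alpha - 1) \sigma^{-2} J_0 + J_0^{1 - 1/\alpha} J_\alpha^{1/\alpha}$. \myendproof

\section{Proof of Lemma \ref{lem:net}}
\label{app:net}

The argument is standard; compare \citet{schmidt20} and, for the divergence, \citet[Lemma B.1]{ymp}. Let $G = 6 B \|W\|_\infty$. Take $s = a(f - y)$ and $s' = a'(f' - y)$ in $\cS$ whose corresponding parameters, including $a$ and $a'$, differ by at most $\zeta$. All weight matrices and biases have norm at most $G/6$, and their differences have norm at most $\zeta G/6$. We claim that the layers \eqref{eq:nn} of the two networks satisfy
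\[
\|x_j\| \leq G^j \rho, \qquad \|\nabla x_j\| \leq G^j, \qquad
\|x_j - x_j'\| \leq \zeta G^j \rho, \qquad \|\nabla x_j - \nabla x_j'\| \leq \zeta G^{2j} \rho .
\]
This is clear for $j = 0$. The first two bounds pass from $j - 1$ to $j$ by \eqref{eq:gelu} and the formula
\[
\nabla x_j = \mathrm{diag} \big( \gelu'(A_j x_{j-1} - b_j) \big) \, A_j \, \nabla x_{j-1} .
\]
The arguments of the $j$-th activation differ by at most $\zeta G^j \rho / 2$, which gives the third bound. Changing the three factors of $\nabla x_j$ one at a time gives an error of at most $(\frac16 + \frac13 + \frac13) \zeta G^{2j} \rho$, which gives the fourth. The last layer is treated in the same way, with the identity as activation.

It follows that $\|s\| \vee \|s'\| \leq 2 \kappa G^L \rho$, $\|s - s'\| \leq 3 \kappa \zeta G^L \rho$, and $\|\nabla(s - s')\| \leq 3 \kappa \zeta G^{2L} \rho$. Hence
\[
|X_s - X_{s'}| \leq 9 D \kappa^2 \zeta G^{2L} \rho^2 = \kappa^2 \rho^2 / n \qquad \text{for} \quad \zeta = (9 D G^{2L} n)^{-1} .
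\]
Group the elements of $\cS$ by the positions of their non-zero weights and by the intervals $[k\zeta, (k+1)\zeta)$ containing these weights and $a$. There are at most $(2 L \|W\|_\infty^2 + 1)^S (2B/\zeta + 2)^S (\kappa/\zeta + 2)$ groups. Form $\cS_0$ by choosing one element from each non-empty group. Since $D \leq \|W\|_\infty$, the bound on $\log |\cS_0|$ follows. \myendproof

\section{Proof of Lemma \ref{lem:approx}}
\label{app:approx}

Set
\[
R = \log n, \qquad \Lambda = D R^2 \sigma^{-2}, \qquad M = \lceil \kappa^{P/d} / \eps \rceil, \qquad \theta = \Lambda^{1/(\beta \wedge 1)} / M .
\]
Condition \eqref{eq:sample} gives $\theta \leq 1$, $\Lambda \leq \sqrt n$, and $M^d \lesssim \kappa^P \eps^{-d} \leq n$. It also gives $n \geq C_*$, so we may assume that $n$ exceeds any given constant. If $\beta > 1$, then $P > d$ and $M \geq \sigma^{-2}/\eps$. Thus, for every $\beta > 0$,
\begin{equation}
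\label{eq:theta}
\theta^\beta = \Lambda^{\beta \vee 1} M^{-\beta} \leq (D R^2)^{\beta \vee 1} \sigma^{-2} \eps^\beta .
\end{equation}

\head{Step 1: a finite mixture.}
Divide $[0,1]^d$ into $M^d$ equal cubes. On each, take the tensor Gauss--Legendre rule with $\lfloor \beta \rfloor + 1$ nodes per axis. Its weights are positive, and it integrates polynomials of degree at most $\lfloor \beta \rfloor$ exactly. Denote all the nodes and weights by $u_i$ and $\mu_i$, $1 \leq i \leq N$, so that $\sum_i \mu_i = 1$ and $N \lesssim \kappa^P \eps^{-d}$. We claim that, for $\|y\|_\infty \leq R$ and $0 \leq l \leq D$,
\begin{equation}
\label{eq:quadrature}
\Big| \sum_i \mu_i g_l^*(u_i) e^{-q_y(u_i)} - Z_l^*(y) \Big| \lesssim \theta^\beta Z_0^*(y), \qquad
\sum_i \mu_i e^{-q_y(u_i)} \gtrsim \frac1n \max_u e^{-q_y(u)} .
\end{equation}
Indeed, $q_y$ has $\beta$-H\"older norm $\cO(\Lambda)$ by the product rule. Parametrize one cube as $u = u_\circ + \Lambda^{-1/(\beta \wedge 1)} v$ with $v \in [0, \theta]^d$. This rescaling divides all derivatives of positive order, and the top H\"older constants, by at least $\Lambda$. So the function $\varphi(v) = q_y(u_\circ) - q_y(u)$, which vanishes at zero, has $\beta$-H\"older norm $\cO(1)$. By the product and chain rules, so does $g_l^*(u) e^{\varphi(v)}$. The latter is therefore within $\cO(\theta^\beta)$ of its Taylor polynomial of degree $\lfloor \beta \rfloor$.

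Consequently, the quadrature error for $g_l^* e^{-q_y}$ on this cube is $\cO(\theta^\beta M^{-d} e^{-q_y(u_\circ)})$. Moreover, $e^{-q_y} \asymp e^{-q_y(u_\circ)}$ throughout the cube. Summing over the cubes gives the first claim. Keeping only a cube that contains a maximizer of $e^{-q_y}$ gives the second.

\head{Step 2: the network.}
The function $\gelu$ is entire, so networks can be evaluated at complex points. We need four scalar blocks, which are constructed in Appendix \ref{app:blocks}.

\begin{Lem}
\label{lem:blocks}
There are GELU networks $\Clip$, $\Sq$, $\Exp$, $\Log$ with real weights of magnitude at most $e^{\cO(DR^2)}$ and one hidden layer of $2$, $2$, $\cO(\Lambda R)$, $\cO(DR^3)$ neurons, respectively, such that the following holds for real $x$ and complex $w$.
\begin{itemize}
\item[(i)] $|\Clip(x)| \leq 2R + 2$, and $\Clip(x) = x + \cO(n^{-2})$ if $|x| \leq R$. If $|\Im w| \leq 1$, then $|\Clip(w) - \Clip(\Re w)| \lesssim |\Im w|$.
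\item[(ii)] $\Sq(w) = w^2 + \cO(|w|^4 / n^2)$ if $|w| \leq n$.
\item[(iii)] $\Exp(w) = e^{-w} (1 + \cO(1/n))$ if $-1 \leq \Re w \leq 5\Lambda$ and $|\Im w| \leq 1/2$.
\item[(iv)] $|w \, \Log'(w)| \lesssim 1$ if $|\arg w| \leq 1/2$, and $x \, \Log'(x) = 1 + \cO(1/n)$ if $e^{-DR^2} \leq x \leq e^{DR^2}$.
\end{itemize}
\end{Lem}

For $z \in \mathbb C^D$, define
\begin{gather*}
Q_i(z) = \frac{1}{2\sigma^2} \sum_{j=1}^D \Sq \big( \Clip(z_j) - g_j^*(u_i) \big), \qquad
Z_l(z) = \sum_{i=1}^N \mu_i \, g_l^*(u_i) \, \Exp(Q_i(z)) \quad (0 \leq l \leq D), \\
\bar f_l(z) = n \big[ \Log \big( Z_0(z) + Z_l(z)/n \big) - \Log \big( Z_0(z) \big) \big] \quad (1 \leq l \leq D) .
\end{gather*}
The difference of logarithms performs a division. Namely, if $Z_0 \neq 0$, then with $F_l = Z_l / Z_0$ and $w_t = Z_0 (1 + t F_l / n)$ we have
\begin{equation}
\label{eq:division}
\bar f_l = \int_0^1 \frac{F_l}{1 + t F_l / n} \; w_t \, \Log'(w_t) \, \dd t .
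\end{equation}

The map $\bar f$ is a network with four hidden layers, of widths $2D$, $2ND$, $\cO(N \Lambda R)$, and $\cO(D^2 R^3)$. A neuron in these layers has at most $1$, $2$, $2D$, and $\cO(N \Lambda R)$ inputs, respectively, and each output has $\cO(DR^3)$ inputs. So the widths and the number of non-zero weights are
\[
\cO(N \Lambda D^2 R^4) = \cO(D^3 \eps^{-d} \kappa^{1 + P} \log^6 n),
\]
and all weights have magnitude at most $e^{\cO(DR^2)}$. Widths can be increased by padding with zeros. The depth can be increased by prepending the exact identity from \eqref{eq:gelu}, at the cost of $4D$ weights per layer. Hence $\bar f \in \NN(L,W,S,B)$ under \eqref{eq:lower}.

\head{Step 3: all derivatives at once.}
Let $\cV = \{ z \in \mathbb C^D : \|\Im z\|_\infty < 1/\Lambda \}$. For $z \in \cV$, parts (i) and (ii) give
\[
Q_i(z) = \frac{1}{2\sigma^2} \sum_{j=1}^D \big( \Clip(\Re z_j) - g_j^*(u_i) \big)^2 + \frac{D}{\sigma^2} \, \cO \left( \frac{R}{\Lambda} + \frac{R^4}{n^2} \right) .
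\]
The first term is a real number in $[0, 9\Lambda/2]$, and the second is $\cO(1/R)$. By (iii), all the numbers $\Exp(Q_i(z))$ are non-zero and lie in the sector $|\arg w| \leq 1/3$. Hence the same is true of $Z_0$, and
\[
|Z_l| \leq \sum_i \mu_i |\Exp(Q_i)| \leq 2 \Re Z_0, \qquad \text{so that} \qquad |F_l| \leq 2 .
\]
Then $|\arg w_t| \leq 1/2$, and \eqref{eq:division} with (iv) shows that $|\bar f_l| \lesssim 1$ on $\cV$.

The same reasoning applies to $f_l^*$. It is the average of $g_l^*(u)$ with weights proportional to $\exp\{ (z^\top g^*(u) - \|g^*(u)\|^2/2) / \sigma^2 \}$. On $\cV$ their arguments are at most $D / (\sigma^2 \Lambda) \leq 1/3$ in absolute value. So $f_l^*$ is holomorphic on $\cV$, and $|f_l^*| \leq 2$ there.

Cauchy's estimate on polydiscs of radius $1/\Lambda$ centred at real points now yields
\[
\sup_{\R^D} \big( |\partial^\bk \bar f_l| \vee |\partial^\bk f_l^*| \big) \lesssim \bk! \, \Lambda^{|\bk|} \qquad \text{for all } \bk \in \Z_+^D,
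\]
with a constant independent of $\bk$. There are at most $D^\alpha$ multi-indices of order $\alpha$, each with $\bk! \leq \alpha^\alpha$, and $\Lambda \leq \kappa D \log^2 n$. Thus both $\bar f$ and $f^*$ satisfy \eqref{eq:constraints} under \eqref{eq:lower}. In particular, $\bar s(y) = (\bar f(y) - y)/\sigma^2$ belongs to $\cS$.

\head{Step 4: accuracy.}
The event $\{ \|\xi\|_\infty \leq R - 1 \}$ fails with probability at most $2D e^{-(R-1)^2/2} \leq 1/n$. On this event, $\|Y\|_\infty \leq R$ and $q_Y(U) \leq DR^2/2$. We evaluate all functions at $Y$. Parts (i) and (ii) give $Q_i = q_Y(u_i) + \cO(\Lambda^2/n^2)$, so $\Exp(Q_i) = e^{-q_Y(u_i)} (1 + \cO(1/n))$ by (iii). Then \eqref{eq:quadrature} implies
\[
|Z_l - Z_l^*| \lesssim (\theta^\beta + 1/n) \, Z_0^* \quad (0 \leq l \leq D), \qquad
n^{-1} e^{-DR^2/2} \lesssim Z_0 \leq 2 .
\]
The second relation places $w_t$ in $[e^{-DR^2}, e^{DR^2}]$, so $\bar f_l = F_l + \cO(1/n)$ by \eqref{eq:division} and (iv). The first relation and the bound $|F_l| \leq 2$ give
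\[
|F_l - f_l^*| = \frac{|(Z_l - Z_l^*) - F_l (Z_0 - Z_0^*)|}{Z_0^*} \lesssim \theta^\beta + \frac1n .
\]
Outside the event, $|\bar f_l - f_l^*| \lesssim 1$ by Step 3. Therefore $\nrm{\bar s - s^*}^2 \lesssim D \sigma^{-4} (\theta^{2\beta} + 1/n)$. The lemma follows from \eqref{eq:theta} and $1/n \leq \eps^{2\beta}$. \myendproof

\subsection{Proof of Lemma \ref{lem:blocks}}
\label{app:blocks}

For $\Re w \geq 0$, the formula $\Phi(-w) = (2\pi)^{-1/2} \int_0^\infty e^{-(w + t)^2/2} \, \dd t$ gives $|\Phi(-w)| \leq \frac12 e^{-\Re(w^2)/2}$. Hence
\begin{equation}
\label{eq:decay}
|\gelu(-w)| \vee |\gelu'(-w)| \leq \tfrac12 (1 + |w|) \, e^{-\Re(w^2)/2}, \qquad \Re w \geq 0 .
\end{equation}
Since $\gelu(w) = w + \gelu(-w)$, it follows that $\gelu'$ is bounded on the strip $|\Im w| \leq 2$.

\head{Step 1: clipping and squaring.}
Take
\[
\Clip(w) = \gelu(w + 2R) - \gelu(w - 2R) - 2R, \qquad
\Sq(w) = \sqrt{\frac{\pi}{2}} \, n^2 \left[ \gelu \Big( \frac wn \Big) + \gelu \Big( -\frac wn \Big) \right] .
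\]
With $x \vee 0$ in place of $\gelu(x)$, the first formula is the projection of $\R$ onto $[-2R, 2R]$. Since $\gelu(x) - (x \vee 0) = \gelu(-|x|)$, the real estimates in (i) follow from \eqref{eq:decay}. The complex one follows from the boundedness of $\gelu'$ on the strip. Part (ii) is the Taylor expansion $\gelu(w) + \gelu(-w) = \sqrt{2/\pi} \, w^2 + \cO(|w|^4)$, valid for $|w| \leq 1$.

\head{Step 2: the trapezoidal rule.}
Let $\omega$ be an entire function such that
\begin{equation}
\label{eq:omega}
\int_\R \omega(v) \, \dd v = 1, \qquad |\omega(v)| \lesssim e^{-|\Re v|/2} \quad \text{for } |\Im v| \leq 3/4 .
\end{equation}
For a bounded interval $I$, let $\cT$ be the set of points of $R^{-1}\Z$ within distance $2R$ of $I$, and put $\Omega(v) = R^{-1} \sum_{t \in \cT} \omega(v - t)$. We claim that, for $|\Im v| \leq 1/2$,
\begin{equation}
\label{eq:trapezoid}
|\Omega(v)| \lesssim 1, \qquad \text{and} \qquad \Omega(v) = 1 + \cO(1/n) \quad \text{if } \Re v \in I .
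\end{equation}
The first bound is immediate from \eqref{eq:omega}. For the second, let $\psi(\nu) = \int_\R \omega(v - t) e^{-\mathrm{i} \nu t} \, \dd t$. Shifting the contour shows that $\psi(0) = 1$ and $|\psi(\nu)| \lesssim e^{-|\nu|/4}$. By Poisson summation,
\[
R^{-1} \sum_{t \in R^{-1}\Z} \omega(v - t) = \sum_{k \in \Z} \psi(2\pi R k) = 1 + \cO(e^{-\pi R/2}) .
\]
If $\Re v \in I$, the terms with $t \notin \cT$ contribute $\cO(e^{-R})$. As $e^{-R} = 1/n$, this proves \eqref{eq:trapezoid}.

\head{Step 3: the exponential.}
Take $I = [-1, 5\Lambda]$ and $\omega(v) = \gamma e^v \gelu(-2v)$ with $\gamma = \frac23 e^{-1/8}$. The decay in \eqref{eq:omega} follows from \eqref{eq:decay} when $\Re v \geq 0$, and from $|\gelu(-2v)| \lesssim |v|$ when $\Re v \leq 0$. Substituting $x = -2v$ and integrating by parts twice, we get
\[
\int_\R \omega(v) \, \dd v = 2\gamma \int_\R e^{-x/2} \, \gelu''(x) \, \dd x
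= 2\gamma \int_\R e^{-x/2} (2 - x^2) \frac{e^{-x^2/2}}{\sqrt{2\pi}} \, \dd x = \frac32 \gamma e^{1/8} = 1 .
\]
By \eqref{eq:trapezoid}, part (iii) holds for
\[
\Exp(w) = e^{-w} \, \Omega(w) = \frac{\gamma}{R} \sum_{t \in \cT} e^{-t} \, \gelu(2t - 2w) .
\]
There are $\cO(\Lambda R)$ terms. The weights are $\cO(n^2)$, because $-1 - 2R \leq t \leq 5\Lambda + 2R$.

\head{Step 4: the logarithm.}
Take $I = [-DR^2, DR^2]$, $\chi(w) = \gelu(-1 - w) / \gelu(-1)$, and $\omega(v) = -e^v \chi'(e^v)$. Then $\int_\R \omega = \chi(0) - \chi(+\infty) = 1$. For $|\Im v| \leq 3/4$, the point $w = 1 + e^v$ satisfies $|w| \geq e^{\Re v}$ and $|\arg w| \leq 3/4 < \pi/4$. Thus $\Re(w^2) \gtrsim |w|^2$, and \eqref{eq:decay} gives the decay in \eqref{eq:omega}. Define
\[
\Log(w) = -\frac1R \sum_{t \in \cT} \chi(e^{-t} w) .
\]
Then $w \, \Log'(w) = \Omega(\ln w)$, so (iv) follows from \eqref{eq:trapezoid}. There are $\cO(DR^3)$ terms, and the weights are $\cO(e^{DR^2 + 2R})$. \myendproof

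\end{document}
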